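\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{mythm}{Theorem}\numberwithin{mythm}{section}
\newtheorem{mycor}[mythm]{Corollary}
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{myquest}[mythm]{Question}
\newtheorem{myclm}{Claim}

\newcommand{\w}{\omega}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Po}{\mathbb{P}}
\newcommand{\CO}{\mathcal{CO}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\begin{document}

\title{Non-homeomorphic remainders of $\w^*\setminus\{x\}$ and $S_\kappa\setminus\{x\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa=\kappa^{<\kappa}$ be uncountable and let $S_\kappa$ be the $\kappa$-Parovi\v{c}enko space of weight $\kappa$, so that $S_{\w_1}=\w^*$ under CH. Pitz and Suabedissen proved that the Stone-\v{C}ech remainder of $S_\kappa\setminus\{x\}$ is always a $\kappa^+$-Parovi\v{c}enko space, and deduced that it does not depend on $x$ if $2^\kappa=\kappa^+$.

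We sharpen their structure theorem. If $x$ is not a $P_\kappa$-point, the remainder contains a strong butterfly point whose neighbourhood filter has the Tukey type of $(\kappa^\kappa,\leq^*)$. We then divide the points of $S_\kappa$ into three classes. Each of the first two classes has a single remainder, whatever the value of $2^\kappa$. After adding sufficiently many Cohen subsets of $\kappa$, the remainder determines the class of $x$. In particular, it is consistent with CH that there are at least three different remainders of spaces $\w^*\setminus\{x\}$, and that the remainder decides whether $x$ is a $P$-point. This answers a question of Pitz and Suabedissen.
\end{abstract}

\maketitle

\section{\bf Introduction}

This paper is about how much the Stone-\v{C}ech remainder of $\w^*\setminus\{x\}$ remembers of the point $x$. We work under the Continuum Hypothesis (CH) and, more generally, in the Stone space $S_\kappa$ of the saturated atomless Boolean algebra of size $\kappa=\kappa^{<\kappa}$. Our starting points are the following two theorems.

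\begin{mythm}[Dow, 1985 \cite{Dow}]
Assume $\kappa=\kappa^{<\kappa}$. If $p$ is a $P_\kappa$-point of $S_\kappa$, then $(S_\kappa\setminus\{p\})^*$ is a $\kappa^+$-Parovi\v{c}enko space.
\end{mythm}

\begin{mythm}[Pitz and Suabedissen, 2015 {\cite[6.3, 6.5]{PS}}]\label{thm:PS}
Assume $\kappa=\kappa^{<\kappa}$. All the spaces $(S_\kappa\setminus\{x\})^*$ are $\kappa^+$-Parovi\v{c}enko spaces of weight $2^\kappa$. If $2^\kappa=\kappa^+$, they are therefore all homeomorphic.
\end{mythm}

The same paper shows that these remainders agree in cardinality and cellularity. It leaves open whether they can differ at all, and asks whether it is consistent with CH that a $P$-point and a non-$P$-point of $\w^*$ give non-homeomorphic remainders \cite[Question 8.1]{PS}. We show that it is, and that non-$P$-points can also differ among themselves.

Call a subset of $S_\kappa$ \emph{small} if it is a union of fewer than $\kappa$ clopen sets. For $\kappa=\w_1$ these are the cozero-sets. We say that a point $x$ of $S_\kappa$ is of
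\begin{itemize}
\item \emph{class $0$} if it is a $P_\kappa$-point of $S_\kappa$,
\item \emph{class $1$} if it is not of class $0$, but is a $P_\kappa$-point of $S_\kappa\setminus V$ for some small set $V$ not containing $x$,
\item \emph{class $2$} otherwise.
\end{itemize}
Classes $0$ and $2$ are always non-empty. Class $1$ is non-empty if $\kappa=\w_1$ or $\kappa>\cont$. Our first theorem needs no hypothesis on $2^\kappa$.

\begin{mythm}\label{thm:A}
Assume $\kappa=\kappa^{<\kappa}$.
\begin{enumerate}[\upshape(a)]
\item If $x$ is not a $P_\kappa$-point, then $(S_\kappa\setminus\{x\})^*$ has a strong butterfly point $\star$ whose neighbourhood filter is Tukey equivalent to $(\kappa^\kappa,\leq^*)$. Every other point has a clopen neighbourhood homeomorphic to $(S_\kappa\setminus\{p\})^*$ for a $P_\kappa$-point $p$.
\item All points of class $1$ give homeomorphic remainders.
\end{enumerate}
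\end{mythm}

The point $\star$ and the last sentence of (a) are due to Pitz and Suabedissen. The key step in their proof of Theorem \ref{thm:PS} is that $\star$ is a $P_{\kappa^+}$-point. Part (a) gives the exact result: $\star$ is a $P_\mu$-point if and only if $\mu\leq\mathfrak b_\kappa$, and its character is $\mathfrak d_\kappa$. Part (b) implies that CH alone yields $2^\cont$ pairwise non-homeomorphic spaces $\w^*\setminus\{x\}$ with a common remainder.

Our main result goes in the other direction.

\begin{mythm}\label{thm:B}
Assume $\kappa=\kappa^{<\kappa}$ and $\lambda>2^\kappa$. After adding $\lambda$ Cohen subsets of $\kappa$, points of $S_\kappa$ of different classes give non-homeomorphic remainders.
\end{mythm}

In this model, then, a point of class $0$ or $1$ shares its remainder with exactly the points of its own class. We do not know whether the same holds for class $2$. The theorem also shows that no other possible value of $2^\kappa$ can replace $\kappa^+$ in the second half of Theorem \ref{thm:PS}.

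The forcing argument has precedents for Cohen reals. It is modelled on Malykhin's theorem that in the Cohen model every $\w^*\setminus\{x\}$ is $C^*$-embedded in $\w^*$ (see \cite{Dow97,vDKvM} for results of this kind), and on Kamo's theorem that Cohen reals trivialise coherent families of functions \cite{Kamo}. Dow and Hart \cite{DH} used the Cohen model to distinguish remainders of $\sigma$-compact spaces that are homeomorphic under CH. In our setting a condition decides a generic clopen set on a small set, whose closure need not be compact in $S_\kappa\setminus\{x\}$. This is what brings out the difference between classes $1$ and $2$.

Section \ref{sec:back} fixes notation, and Section \ref{sec:lem} contains the constructions of clopen sets used in the rest of the paper. The two parts of Theorem \ref{thm:A} are proved in Sections \ref{sec:star} and \ref{sec:classes}, and Theorem \ref{thm:B} is proved in Section \ref{sec:cohen}. We end with two questions.

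\section{\bf Background}\label{sec:back}

Throughout, $\kappa$ is an uncountable cardinal with $\kappa=\kappa^{<\kappa}$. In particular it is regular. We write $\CO(Y)$ for the algebra of clopen subsets of a space $Y$, and $\B=\CO(S_\kappa)$. This algebra has size $\kappa$, and there are $\kappa$ small sets. Closures of subsets of $S_\kappa$ are always taken in $S_\kappa$. The following facts can be found in \cite[Ch.\,6]{CN}.

\begin{enumerate}
\item Disjoint small sets have disjoint closures, and so are separated by a member of $\B$.
\item A non-empty intersection of fewer than $\kappa$ members of $\B$ has non-empty interior. Hence $N\setminus\cl V$ is dense in $N\setminus V$ whenever $N\in\B$ and $V$ is small.
\end{enumerate}
A compact zero-dimensional space without isolated points that satisfies (1) and (2) is a \emph{$\kappa$-Parovi\v{c}enko space}, and $S_\kappa$ is the only one of weight $\kappa$.
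\begin{enumerate}
\setcounter{enumi}{2}
\item Let $e\in\B$ be non-empty and let $A\subset A'$ be Boolean algebras of size less than $\kappa$. Every embedding of $A$ into $\CO(e)$ extends to an embedding of $A'$. Every Boolean algebra of size at most $\kappa$ embeds into $\B$.
\item $S_\kappa$ has $P_\kappa$-points, and its autohomeomorphisms act transitively on them.
\end{enumerate}
Here a \emph{$P_\kappa$-point} is a point whose neighbourhood filter is closed under intersections of size less than $\kappa$. Thus $x$ is a $P_\kappa$-point of a subspace $Y\subset S_\kappa$ if and only if there is no small $T$ with $x\in\cl{T\cap Y}\setminus T$.

Let $X=S_\kappa\setminus\{x\}$. For $D,E\subset X$ write $D\subset^*E$ if $D\setminus E$ is relatively compact in $X$.
\begin{enumerate}
\setcounter{enumi}{4}
\item $X$ is strongly zero-dimensional \cite[14.1]{CN}. So the clopen subsets of $X^*=\beta X\setminus X$ are the sets $D^*=\mathrm{cl}_{\beta X}D\setminus X$ with $D\in\CO(X)$, and $D^*\subset E^*$ if and only if $D\subset^*E$.
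\item If $D\in\CO(X)$ is non-compact, then $D\cup\{x\}$ is homeomorphic to $S_\kappa$ \cite[4.4]{PS}.
\end{enumerate}

A point $z$ of a space $Y$ is a \emph{strong butterfly point} if $Y\setminus\{z\}$ is the union of two disjoint open sets, both of which have $z$ in their closure.

For directed sets, $P\leq_TQ$ means that there is a map $\varphi\colon P\to Q$ such that $\{p:\varphi(p)\leq q\}$ is bounded for every $q\in Q$. If also $Q\leq_TP$, then $P$ and $Q$ are \emph{Tukey equivalent}. In that case they have the same cofinality and the same least size of an unbounded subset. For $\kappa^\kappa$ under eventual domination $\leq^*$, these two cardinals are $\mathfrak d_\kappa$ and $\mathfrak b_\kappa$, and both exceed $\kappa$.

\section{\bf Separating and splitting}\label{sec:lem}

Let $O$ be an open subset of $S_\kappa$. An open set $P\subset O$ is \emph{locally small in $O$} if $P\cap k$ is small for every compact open $k\subset O$. A set $K\subset O$ is \emph{negligible in $O$} if $K\subset\cl V$ for some small $V\subset O$, and \emph{large in $O$} otherwise. The negligible sets form an ideal containing the compact subsets of $O$.

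The first two lemmas are versions of the butterfly construction of Fine and Gillman \cite{FG}. The first extends \cite[6.7]{PS}.

\begin{mylem}[Separation Lemma]\label{lem:sep}
If $P$ and $Q$ are disjoint and locally small in $O$, then some $C\in\CO(O)$ contains $P$ and misses $Q$.
\end{mylem}

\begin{proof}
List the compact open subsets of $O$ as $k_\alpha$, $\alpha<\kappa$. We recursively partition $k_\alpha$ into clopen sets $a_\alpha$ and $b_\alpha$, keeping the sets
\[P\cup\bigcup_{\beta<\alpha}a_\beta\quad\text{and}\quad Q\cup\bigcup_{\beta<\alpha}b_\beta\]
disjoint. At stage $\alpha$ their traces on $k_\alpha$ are small. By (1) there is a clopen $a_\alpha\subset k_\alpha$ containing the first trace and missing the second, and we let $b_\alpha=k_\alpha\setminus a_\alpha$. In the end, $C=\bigcup_\alpha a_\alpha$ is open, and so is $O\setminus C=\bigcup_\alpha b_\alpha$.
\end{proof}

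\begin{mylem}[Splitting Lemma]\label{lem:split}
Let $V\subset O$ be small and let $\mathcal K$ be a family of at most $\kappa$ sets that are large in $O$. There are pairwise disjoint sets $C_\gamma\in\CO(O)$, $\gamma<\kappa$, all missing $V$, such that $C_\gamma\cap K$ is large in $O$ for all $\gamma<\kappa$ and $K\in\mathcal K$.
\end{mylem}

\begin{proof}
We may assume $\mathcal K\neq\emptyset$. Let $k_\alpha$ be as before, and let $(\gamma_\alpha,K_\alpha,V_\alpha)$, $\alpha<\kappa$, list all triples consisting of an ordinal below $\kappa$, a member of $\mathcal K$ and a small subset of $O$. Since $K_\alpha$ is large, we can recursively choose a compact open $a_\alpha\subset O$ that meets $K_\alpha$ and misses the small set
\[V\cup V_\alpha\cup\bigcup_{\beta<\alpha}(k_\beta\cup a_\beta).\]
As $k_\beta$ misses $a_\alpha$ for $\alpha>\beta$, any union of sets $a_\alpha$ is locally small in $O$. Put $P_\gamma=\bigcup\{a_\alpha:\gamma_\alpha=\gamma\}$. By the Separation Lemma, choose recursively $C_\gamma\in\CO(O)$ containing $P_\gamma$ and missing the locally small set
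\[V\cup\bigcup_{\eta<\gamma}C_\eta\cup\bigcup_{\eta>\gamma}P_\eta.\]
Then $C_{\gamma_\alpha}\cap K_\alpha$ has a point in $a_\alpha$, which lies outside $\cl{V_\alpha}$.
\end{proof}

For a small set $V$ we write $O_V=S_\kappa\setminus\cl V$.

\begin{mylem}\label{lem:bd}
Let $V$ be small.
\begin{enumerate}[\upshape(a)]
\item A subset of $O_V$ is negligible in $O_V$ if and only if it is relatively compact in $O_V$.
\item If $V'$ is small and $\cl V\setminus V'$ is non-empty, then it has at least two points.
\item There is a partition of $O_V$ into open sets $E_0,E_1$ with the following property. If $V'\supset V$ is small, $N\in\B$ and $N\cap\cl V\not\subset V'$, then both sets $(E_i\cap N)\setminus\cl{V'}$ are large in $O_V$.
\end{enumerate}
\end{mylem}

\begin{proof}
Part (a) follows from (1).

For (b), take a subalgebra $A\subset\B$ of size less than $\kappa$ such that $V$ and $V'$ are unions of members of $A$. By (3) there is $e\in\B$ such that both $e$ and its complement meet every non-empty member of $A$. If $w\in A$ and $w\subset V'$, then $V\setminus w$ is non-empty, so it contains a non-empty member of $A$. Hence $(\cl V\cap e)\setminus w\neq\emptyset$. By compactness, $e$ meets $\cl V\setminus V'$. The same holds for the complement of $e$.

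In (c), the set $N\setminus\cl{V'}$ is dense in $N\setminus V'$ by (2). So its closure meets $\cl V$, and it is large in $O_V$ by (a). Apply the Splitting Lemma in $O_V$ to all these sets, and put $E_0=C_0$ and $E_1=O_V\setminus C_0$.
\end{proof}

\section{\bf The exceptional point of $(S_\kappa\setminus\{x\})^*$}\label{sec:star}

In this section $x$ is not a $P_\kappa$-point, and $X=S_\kappa\setminus\{x\}$. Let $\V$ be the family of all small $V\subset X$ with $x\in\cl V$. It is non-empty, and every small subset of $X$ containing a member of $\V$ belongs to $\V$. We fix a list $k_\alpha$, $\alpha<\kappa$, of all compact open subsets of $X$. The words \emph{large} and \emph{negligible} refer to $X$ unless stated otherwise.

Let $D\in\CO(X)$ and $V,V'\in\V$. The sets $D\cap V$ and $V'\setminus D$ are small and disjoint, so by (1) at most one of them has $x$ in its closure. If $V=V'$, then exactly one does. It follows that
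\[\A=\{D\in\CO(X):x\notin\cl{D\cap V}\}\]
does not depend on $V\in\V$, and is a maximal ideal of $\CO(X)$ containing the compact open sets. Let $\star$ be the corresponding point of $X^*$, so that $D\in\A$ if and only if $\star\notin D^*$. We put
\[\Omega=\Omega_x=X^*\setminus\{\star\}\quad\text{and}\quad\A_V=\{D\in\CO(X):D\cap V=\emptyset\}\quad(V\in\V).\]
Note that $\A_V\subset\A$, and that the members of $\A_V$ are subsets of $O_V$. Parts (b) and (d) of the next lemma are contained in the proof of \cite[6.3]{PS}.

\begin{mylem}\label{lem:ideal}
\begin{enumerate}[\upshape(a)]
\item If $D\in\A$ and $V\subset X$ is small, then $D\cap\cl V$ is compact. So for each $V\in\V$, removing a compact open set turns $D$ into a member of $\A_V$.
\item Any $\kappa$ members of $\A$ have a $\subset^*$-upper bound in $\A$.
\item A set $K\subset X$ is negligible if and only if $K\cap D$ is relatively compact in $X$ for all $D\in\A$.
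\item If $D\in\A$ is non-compact, then $D^*$ is homeomorphic to $(S_\kappa\setminus\{p\})^*$ for a $P_\kappa$-point $p$.
\end{enumerate}
\end{mylem}

\begin{proof}
(a) The set $\cl{D\cap V}$ is a compact subset of $X$. It equals $D\cap\cl V$ because $D$ is clopen in $X$.

(b) Let $D_\alpha\in\A$ for $\alpha<\kappa$, and fix $V\in\V$. By (a) we may assume that $D_\alpha$ misses $V\cup\bigcup_{\beta<\alpha}k_\beta$. Then $\bigcup_\alpha D_\alpha$ is locally small in $X$ and misses $V$. By the Separation Lemma it is contained in a member of $\A_V$.

(c) One direction follows from (a). If $K$ is large, the Splitting Lemma gives $D\in\A_V$ such that $D\cap K$ is large, and hence not relatively compact in $X$.

(d) No small subset of $D$ has $x$ in its closure, so $x$ is a $P_\kappa$-point of $D\cup\{x\}$. Now use (6).
\end{proof}

For any $E\subset X$ we define an open subset of $\Omega$ by
\[E^\sharp=\bigcup\{D^*:D\in\A,\ D\subset E\}.\]

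\begin{mylem}\label{lem:sharp}
\begin{enumerate}[\upshape(a)]
\item If $E\mathbin{\triangle}E'$ is negligible, then $E^\sharp=E'^\sharp$.
\item Let $V\in\V$. For $E\in\CO(O_V)$ and $D\in\A_V$ we have $D\cap E\in\A_V$ and $E^\sharp\cap D^*=(D\cap E)^*$. The map $E\mapsto E^\sharp$ is a Boolean homomorphism from $\CO(O_V)$ to $\CO(\Omega)$, and its kernel consists of the negligible members of $\CO(O_V)$.
\end{enumerate}
\end{mylem}

\begin{proof}
(a) If $D\in\A$ and $D\subset E$, then $D\setminus E'$ is relatively compact in $X$. So $D\setminus k\subset E'$ for some compact open $k\subset X$, and $D^*\subset E'^\sharp$. The converse inclusion is symmetric.

(b) The set $D\cap E$ is clopen in $D$, and therefore in $X$. This gives $(D\cap E)^*\subset E^\sharp\cap D^*$. Conversely, if $D'\in\A$ and $D'\subset E$, then $D'^*\cap D^*\subset(D\cap E)^*$. The sets $D^*$ with $D\in\A_V$ form an open cover of $\Omega$, so the map is a homomorphism into $\CO(\Omega)$. Its kernel is given by Lemma \ref{lem:ideal}(a) and (c).
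\end{proof}

Together with Lemma \ref{lem:ideal}(d), the next theorem proves Theorem \ref{thm:A}(a).

\begin{mythm}\label{thm:star}
Assume $\kappa=\kappa^{<\kappa}$. The point $\star$ is a strong butterfly point of $X^*$, and its neighbourhood filter is Tukey equivalent to $(\kappa^\kappa,\leq^*)$.
\end{mythm}

\begin{proof}
Fix $V\in\V$. The sets $X^*\setminus D^*$ with $D\in\A_V$ form a local base at $\star$. So the neighbourhood filter is Tukey equivalent to $(\A_V,\subset^*)$.

\begin{myclm}
$(\A_V,\subset^*)\leq_T(\kappa^\kappa,\leq^*)$.
\end{myclm}

For $D\in\A_V$ choose $f_D\in\kappa^\kappa$ with $D\cap k_\alpha=k_{f_D(\alpha)}$ for all $\alpha$. Given $h\in\kappa^\kappa$ and $\gamma<\kappa$, let
\[P_\gamma=\bigcup\{D\in\A_V:f_D(\alpha)\leq\max(h(\alpha),\gamma)\text{ for all }\alpha\}.\]
Each $P_\gamma\cap k_\alpha$ is a union of sets $k_\xi$ with $\xi\leq\max(h(\alpha),\gamma)$. So $P_\gamma$ is locally small in $X$, and it is contained in some $D_\gamma\in\A_V$ by the Separation Lemma. If $f_D\leq^*h$, then $D\subset D_\gamma$ for some $\gamma$, because $\kappa$ is regular. Lemma \ref{lem:ideal}(b) now shows that $\{D:f_D\leq^*h\}$ is bounded.

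Next, let $E_0,E_1$ be the partition of $O_V$ from Lemma \ref{lem:bd}(c).

\begin{myclm}
There are sets $D^i_h\in\A_V$ with $D^i_h\subset E_i$, for $h\in\kappa^\kappa$ and $i<2$, and functions $g_D\in\kappa^\kappa$, for $D\in\A_V$, such that $D^i_h\subset^*D$ implies that $h(\alpha)<g_D(\alpha)$ for all sufficiently large $\alpha$.
\end{myclm}

By Lemma \ref{lem:bd}(a), $O_V$ is the union of an increasing sequence of compact open sets $W_\xi$, $\xi<\kappa$. Put $V_\alpha=V\cup\bigcup_{\beta<\alpha}k_\beta$. By Lemma \ref{lem:bd}(b), $\cl V\setminus V_\alpha$ has a point other than $x$. Let $N_\alpha\subset X$ be a compact open neighbourhood of such a point. The choice of $E_0,E_1$ allows us to pick non-empty compact open sets
\[e^i_{\alpha,\xi}\subset(E_i\cap N_\alpha)\setminus(\cl{V_\alpha}\cup W_\xi).\]
The set $\bigcup_\alpha e^i_{\alpha,h(\alpha)}$ is locally small in $X$ and misses $V$, so it lies in a member of $\A_V$. Let $D^i_h$ be the intersection of that member with $E_i$.

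For $D\in\A_V$, the set $D\cap N_\alpha$ is a compact subset of $O_V$. Choose $g_D(\alpha)$ with $D\cap N_\alpha\subset W_{g_D(\alpha)}$. If $D^i_h\setminus D\subset k_\beta$, then for all $\alpha>\beta$ we have
\[e^i_{\alpha,h(\alpha)}\subset D\cap N_\alpha\subset W_{g_D(\alpha)},\]
and hence $h(\alpha)<g_D(\alpha)$. This proves the claim.

The map $h\mapsto D^0_h$ now witnesses $(\kappa^\kappa,\leq^*)\leq_T(\A_V,\subset^*)$. Finally, $E_0^\sharp$ and $E_1^\sharp$ partition $\Omega$ into open sets. If $\star$ were not in the closure of $E_i^\sharp$, then $E_i^\sharp\subset D^*$ for some $D\in\A_V$. We would then have $D^i_h\subset^*D$ for every $h$, which is impossible for $h=g_D$.
\end{proof}

\section{\bf The three classes of points}\label{sec:classes}

By (4), all points of class $0$ give the same remainder. Points of class $1$ need not lie in a single orbit, but they also give just one remainder.

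\begin{mythm}\label{thm:class1}
Assume $\kappa=\kappa^{<\kappa}$. If $x$ and $y$ are of class $1$, then $(S_\kappa\setminus\{x\})^*$ and $(S_\kappa\setminus\{y\})^*$ are homeomorphic.
\end{mythm}

We first describe the position of such a point, in the notation of Section \ref{sec:star}.

\begin{mylem}\label{lem:chain}
If $x$ is of class $1$, there are $V\in\V$ and a decreasing sequence of sets $H_\alpha\in\CO(O_V)$, $\alpha<\kappa$, with $H_0=O_V$, such that:
\begin{enumerate}[\upshape(a)]
\item each $H_\alpha\setminus H_{\alpha+1}$ is non-compact;
\item a subset of $O_V$ is negligible in $X$ if and only if it misses some $H_\alpha$;
\item $\A_V=\{D\in\CO(O_V):D\setminus H_\alpha\text{ is compact for all }\alpha\}$.
\end{enumerate}
\end{mylem}

\begin{proof}
Let $V$ witness that $x$ is of class $1$. Enlarging $V$, we may assume $V\in\V$. Choose clopen neighbourhoods $U_\alpha$ of $x$, with $U_0=S_\kappa$, whose traces on $S_\kappa\setminus V$ form a decreasing local base at $x$. By Lemma \ref{lem:bd}(b), applied with $V'=V\cup(S_\kappa\setminus U_\alpha)$, we can arrange that $U_{\alpha+1}$ omits a point of $(U_\alpha\cap\cl V)\setminus V$. Put $H_\alpha=U_\alpha\cap O_V$.

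By (2), the closure of $H_\alpha\setminus H_{\alpha+1}$ contains the omitted point, which gives (a). If $V'\subset X$ is small, then some $U_\alpha\setminus V$ misses $V'$, and so the open set $H_\alpha$ misses $\cl{V'}$. Conversely, $O_V\setminus H_\alpha$ lies in the compact set $S_\kappa\setminus U_\alpha\subset X$. This gives (b).

If $D\in\A_V$, then $D\setminus H_\alpha=D\setminus U_\alpha$ is compact. Conversely, suppose that $D\in\CO(O_V)$ and that all $D\setminus H_\alpha$ are compact. For each compact open $k\subset X$, the set $D\cap k$ is a closed subset of some $D\setminus H_\alpha$. Hence $D$ is clopen in $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class1}]
Apply Lemma \ref{lem:chain} to $x$ and $y$, obtaining $O=O_V$ with sets $H_\alpha$, and $O'=O_{V'}$ with sets $H'_\alpha$. We construct a homeomorphism $O\to O'$ taking each $H_\alpha$ onto $H'_\alpha$. By Lemma \ref{lem:chain}(c), such a map induces an isomorphism between the rings of compact open subsets of $\Omega_x$ and $\Omega_y$. So these two spaces are homeomorphic, and hence so are their one-point compactifications.

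Consider the Boolean ring of compact open subsets of $O$. Call a subring $R$ \emph{admissible} if $|R|<\kappa$ and $a\cap H_\alpha\in R$ for all $a\in R$ and $\alpha<\kappa$. Define admissibility for $O'$ in the same way. A \emph{partial isomorphism} is a ring isomorphism $\varphi\colon R\to R'$ between admissible subrings such that $\varphi(a\cap H_\alpha)=\varphi(a)\cap H'_\alpha$ for all $a$ and $\alpha$. The map between the zero rings is one, and so is the union of a chain of fewer than $\kappa$ partial isomorphisms. By symmetry, a back-and-forth recursion of length $\kappa$ and Stone duality, it is enough to extend a given $\varphi$ to any given compact open $w\subset O$.

By Lemma \ref{lem:chain}(b), there is $\gamma$ such that $H_\gamma$ misses $w$ and all members of $R$. Let $\mathcal C$ be the subalgebra of $\CO(O)$ generated by $\{H_\alpha:\alpha\leq\gamma\}$. Both chains are strictly decreasing, so $H_\alpha\mapsto H'_\alpha$ extends to an embedding $c\mapsto c'$ of $\mathcal C$ into $\CO(O')$. By Lemma \ref{lem:chain}(a), neither $c$ nor $c'$ is compact unless $c=\emptyset$. Each $c\in\mathcal C$ is a symmetric difference of finitely many $H_\alpha$, so for $a\in R$ we have $c\cap a\in R$ and $\varphi(c\cap a)=c'\cap\varphi(a)$. Consequently
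\[A=\{c\mathbin{\triangle}a:c\in\mathcal C,\ a\in R\}\]
is a subalgebra of $\CO(O)$, and $\tilde\varphi(c\mathbin{\triangle}a)=c'\mathbin{\triangle}\varphi(a)$ is a well-defined embedding of $A$ into $\CO(O')$.

By Lemma \ref{lem:bd}(a), there is a compact open $e\subset O$ that contains $w\cup\bigcup R$ and meets every non-empty member of $A$. Likewise there is a compact open $e'\subset O'$ that contains $\bigcup R'$ and meets every non-empty member of $\tilde\varphi[A]$. Then $s\cap e\mapsto\tilde\varphi(s)\cap e'$, for $s\in A$, embeds a subalgebra of $\CO(e)$ into $\CO(e')$. By (3) this map extends to an embedding $\psi$ of the algebra $\hat A$ generated by that subalgebra and $w$.

The ring $R_1=\{s\in\hat A:s\cap H_\gamma=\emptyset\}$ contains $R\cup\{w\}$, and $\psi$ agrees with $\varphi$ on $R$. For $s\in R_1$ and $\alpha\leq\gamma$ we have $s\cap H_\alpha\in R_1$ and $\psi(s\cap H_\alpha)=\psi(s)\cap H'_\alpha$. For $\alpha\geq\gamma$, both sides of this equation are empty. So $\psi|_{R_1}$ is the required partial isomorphism.
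\end{proof}

It remains to see that the classes are inhabited. The construction for class $2$ uses the method of independent families \cite{Kunen}.

\begin{mylem}\label{lem:exist}
Assume $\kappa=\kappa^{<\kappa}$. There are points of class $2$. If $\kappa=\w_1$ or $\kappa>\cont$, there are points of class $1$.
\end{mylem}

\begin{proof}
\emph{Class $2$.} By (3) there is a continuous surjection $\pi\colon S_\kappa\to(\w+1)^\kappa$. Say that a closed set $K\subset S_\kappa$ is \emph{full over} $I\subset\kappa$ if $\pi[K]$ projects onto $(\w+1)^I$. List all small sets as $V_\alpha$, $\alpha<\kappa$. We construct decreasing sequences of closed sets $K_\alpha$ and of sets $I_\alpha\subset\kappa$, with $|\kappa\setminus I_\alpha|<\kappa$, such that $K_\alpha$ is full over $I_\alpha$. Begin with $S_\kappa$ and $\kappa$. At limits take intersections, which preserves fullness by compactness.

Suppose that $K_\alpha\setminus V_\alpha$ is not full over $I_\alpha$. Its image in $(\w+1)^{I_\alpha}$ then misses a non-empty clopen box with a finite support $F$. Let $K_{\alpha+1}$ be the set of points of $K_\alpha$ mapped into this box, and let $I_{\alpha+1}=I_\alpha\setminus F$. In this case $K_{\alpha+1}\subset V_\alpha$.

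Otherwise, pick $\beta\in I_\alpha$ and consider the small set $T_\alpha=\{z:\pi(z)(\beta)<\w\}$. Put
\[K_{\alpha+1}=\cl{(K_\alpha\cap T_\alpha)\setminus V_\alpha}\setminus T_\alpha\quad\text{and}\quad I_{\alpha+1}=I_\alpha\setminus\{\beta\}.\]
Given $t\in(\w+1)^{I_{\alpha+1}}$, choose $z_n\in K_\alpha\setminus V_\alpha$ such that $\pi(z_n)$ extends $t$ and has value $n$ at $\beta$. Any cluster point of the $z_n$ lies in $K_{\alpha+1}$ and maps to $t$. So fullness is preserved.

Let $x\in\bigcap_\alpha K_\alpha$. If $x\notin V_\alpha$, then the second case occurred at stage $\alpha$, and $T_\alpha$ shows that $x$ is not a $P_\kappa$-point of $S_\kappa\setminus V_\alpha$. Hence $x$ is of class $2$.

\emph{Class $1$.} Take pairwise disjoint sets $v_n\in\B$ and $P_\kappa$-points $p_n\in v_n$ for $n<\w$. Let $u$ be a free ultrafilter on $\w$. If $\kappa=\w_1$, then CH holds and we choose $u$ to be a $P$-point. Let $x$ be the $u$-limit of the $p_n$, and put $V_0=\bigcup_nv_n$. As $x\in\cl{V_0}\setminus V_0$, the point $x$ is not of class $0$.

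If $\kappa=\w_1$, put $V=V_0$. If $\kappa>\cont$, choose for each $A\notin u$ a set $c_A\in\B$ that contains $v_n$ for $n\in A$ and misses the other $v_n$, and put $V=V_0\cup\bigcup_{A\notin u}c_A$. In both cases $V$ is small and $x\notin V$.

Let $U_i$, $i<\mu$, be clopen neighbourhoods of $x$, where $\mu<\kappa$, and put $A_i=\{n:p_n\in U_i\}\in u$. There is $A\in u$ such that, for each $i$, the set $\bigcup_{n\in A\setminus A_i}v_n$ lies in a compact open $c_i\subset V$. Indeed, take a pseudo-intersection of the $A_i$ if $\kappa=\w_1$, and $A=\w$ otherwise. Choose a clopen neighbourhood $w_n\subset v_n$ of $p_n$ inside all those $U_i$ that contain $p_n$. By (1) there is $U\in\B$ with $U\cap V_0=\bigcup_{n\in A}w_n$, and clearly $x\in U$. The small set $Q=\bigcup_{i<\mu}U\setminus(U_i\cup c_i)$ misses $V_0$, so $x\notin\cl Q$. Thus $U\setminus\cl Q$ is a neighbourhood of $x$ whose trace on $S_\kappa\setminus V$ lies in every $U_i$.
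\end{proof}

\begin{mycor}
\textnormal{[CH].} There are $2^\cont$ pairwise non-homeomorphic spaces $\w^*\setminus\{x\}$ whose remainders are all homeomorphic.
\end{mycor}

\begin{proof}
We use Frol\'ik's counting argument \cite{Frolik}. Let $\sigma(x)$ be the set of ultrafilters of the form $\{A\subset\w:x\in\cl{\bigcup_{n\in A}v_n}\}$, where the $v_n$ are pairwise disjoint clopen subsets of $\w^*$. This set has size at most $\cont$. It is a topological invariant of $\w^*\setminus\{x\}$, whose one-point compactification is $\w^*$. By the last proof, every $P$-point $u$ belongs to $\sigma(x)$ for some $x$ of class $1$. Since CH gives $2^\cont$ many $P$-points \cite{Rudin}, the invariant $\sigma$ takes $2^\cont$ values on class $1$. Now apply Theorem \ref{thm:class1}.
\end{proof}

\section{\bf Remainders in the Cohen model}\label{sec:cohen}

Fix a ground model $M$ in which $\kappa=\kappa^{<\kappa}$ and $\lambda>2^\kappa$. For $I\subset\lambda$ in $M$, let $\Po_I$ consist of the partial functions from $I\times\kappa$ to $\kappa$ of size less than $\kappa$. Let $G$ be $\Po_\lambda$-generic over $M$, and put $G_I=G\cap\Po_I$. The forcing has the $\kappa^+$-chain condition and adds no sequences of length less than $\kappa$. So it preserves cardinals and the equation $\kappa=\kappa^{<\kappa}$.

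Say that a space has the \emph{$\kappa$-separation property} if, whenever $a_\alpha$ and $b_\alpha$, $\alpha<\kappa$, are clopen sets with $a_\alpha\cap b_\beta=\emptyset$ for all $\alpha,\beta$, some clopen set contains every $a_\alpha$ and misses every $b_\alpha$. The following theorem says how to read the class of $x$ from the remainder, and so implies Theorem \ref{thm:B}.

\begin{mythm}\label{thm:cohen}
In $M[G]$, let $x\in S_\kappa$ and $X=S_\kappa\setminus\{x\}$.
\begin{enumerate}[\upshape(a)]
\item If $x$ is of class $0$, then $X^*$ has no strong butterfly point.
\item If $x$ is of class $1$ or $2$, then $\star$ is the only strong butterfly point of $X^*$.
\item In the latter case, $X^*\setminus\{\star\}$ has the $\kappa$-separation property if and only if $x$ is of class $1$.
\end{enumerate}
\end{mythm}

Starting from GCH with $\kappa=\w_1$, and using Lemma \ref{lem:exist} in the extension, we obtain the answer to \cite[Question 8.1]{PS}.

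\begin{mycor}
Assume GCH, and let $\lambda>\w_2$ be a cardinal of cofinality greater than $\w_1$. In a cardinal-preserving extension satisfying CH and $2^{\w_1}=\lambda$, the spaces $(\w^*\setminus\{x\})^*$ fall into at least three homeomorphism types. Moreover, if $p$ is a $P$-point there, then $(\w^*\setminus\{x\})^*$ is homeomorphic to $(\w^*\setminus\{p\})^*$ if and only if $x$ is a $P$-point. \qed
\end{mycor}

We now prove Theorem \ref{thm:cohen}. Conditions (1) and (2) concern only subsets of $\B$ of size less than $\kappa$. Hence the algebra $\B$ of $M$ remains the clopen algebra of $S_\kappa$ in every model $M[G_I]$. We identify a point with its ultrafilter in $\B$, and an open set with the ideal of members of $\B$ that it contains. Inclusion and disjointness of open sets are then absolute between these models.

Forcing is used only in the following lemma. We work in $M[G]$, with a point $z\in X^*$ and a partition of $X^*\setminus\{z\}$ into open sets $\Omega_0,\Omega_1$. A \emph{test pair} is a pair $(D_0,D_1)$ of disjoint clopen subsets of $X$ with $D_i^*\subset\Omega_i$ for $i<2$. Every $D\in\CO(X)$ with $z\notin D^*$ is the union of a test pair. A pair $(T_0,T_1)$ of disjoint open subsets of $X$ \emph{captures} the test pair $(D_0,D_1)$ if $D_0\subset^*T_0$ and $D_1\subset^*T_1$.

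\begin{mylem}\label{lem:capture}
Suppose either that $x$ is a $P_\kappa$-point and $z\in X^*$ is arbitrary, or that $x$ is not a $P_\kappa$-point and $z=\star$. Then there is a family $\T$ of at most $\kappa$ pairs of disjoint open subsets of $X$ such that every test pair is captured by a member of $\T$.
\end{mylem}

\begin{proof}
Suppose not. For every such family $\T$, choose a test pair $d(\T)$ that is captured by no member of $\T$. Families and test pairs are coded by subsets of $\kappa$, so we regard $d$ as a function from $\mathcal P(\kappa)$ to $\mathcal P(\kappa)$, with a name $\dot d\in M$.

There is $I\subsetneq\lambda$ in $M$ such that $M'=M[G_I]$ contains $x$ and is closed under $d$. To see this, work in $M$ and start with a set of $\kappa$ coordinates supporting a name for $x$. A set of at most $2^\kappa$ coordinates supports at most $2^\kappa$ nice names for subsets of $\kappa$. For each of these, a nice name for its image under $\dot d$ uses at most $\kappa$ coordinates. Add all these coordinates, repeat $\kappa^+$ times, and let $I$ be the union. Every nice $\Po_I$-name for a subset of $\kappa$ appears at some stage, and $|I|\leq 2^\kappa<\lambda$.

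Pick $\xi\in\lambda\setminus I$, and let $g\in\kappa^\kappa$ be the generic function added at coordinate $\xi$. Using an enumeration in $M'$, we view the values of $g$ as pairs $(k,i)$, where $k\subset X$ is compact open and $i<2$. Let $V=\emptyset$ if $x$ is a $P_\kappa$-point, and let $V\in\V$ otherwise. We build disjoint open sets $C_0,C_1$ in $\kappa$ steps, starting from $\emptyset$ and $V$ respectively. If $g(\alpha)=(k,i)$, then at step $\alpha$ we add $k$ to $C_i$, provided that $k$ misses the part of $C_{1-i}$ built so far. Otherwise we do nothing.

Call a condition $q$ \emph{neat} if its $\xi$-th coordinate is a function defined on an ordinal. Neat conditions are dense. Such a $q$ determines two disjoint small sets, namely the parts of $C_0$ and $C_1$ built from it. Denote their union by $V_q$. By (1), any compact open $k\subset X$ splits into two clopen pieces that can be added to $C_0$ and $C_1$ in the next two steps. So by genericity $C_0\cup C_1=X$, and both sets are clopen in $X$. Also,
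\begin{equation}\tag{$\dagger$}
\text{if $k\cap V_q=\emptyset$ and $j<2$, then some extension of $q$ forces $k\subset\dot C_j$.}
\end{equation}

Fix $j<2$ with $z\notin C_j^*$, and write $C=C_j$ and $\dot C=\dot C_j$. Choose $F\in\CO(X)$ with $F^*=C^*\cap\Omega_0$. By the chain condition there is $J\subset\lambda\setminus I$ in $M$, with $\xi\in J$ and $|J|\leq\kappa$, such that $F\in M'[G_J]$. The filter $G_J$ is $\Po_J$-generic over $M'$, and $|\Po_J|=\kappa$. Let $\dot F\in M'$ be a $\Po_J$-name for an open set, with value $F$.

Working in $M'$, define for every neat $q\in\Po_J$
\begin{align*}
T_0^q&=\bigcup\{k\in\B:k\subset X\setminus V_q\text{ and }q\Vdash k\cap\dot C\subset\dot F\},\\
T_1^q&=\bigcup\{k\in\B:k\subset X\setminus V_q\text{ and }q\Vdash k\cap\dot C\cap\dot F=\emptyset\}.
\end{align*}
These two sets are disjoint. Otherwise $q$ would force some non-empty $k\subset X\setminus V_q$ to miss $\dot C$, contrary to $(\dagger)$. The family $\T$ of all pairs $(T_0^q,T_1^q)$ belongs to $M'$, and hence so does $(D_0,D_1)=d(\T)$.

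In $M[G]$ we have $D_0^*\cap C^*\subset F^*$ and $D_1^*\cap F^*=\emptyset$. So there is a compact open $w\subset X$ with
\[(D_0\setminus w)\cap C\subset F\quad\text{and}\quad(D_1\setminus w)\cap C\cap F=\emptyset.\]
These statements hold in $M'[G_J]$, so they are forced over $M'$ by some neat $q\in G_J$. Every compact open subset of $D_i\setminus(w\cup V_q)$ is then contained in $T_i^q$. Therefore
\[D_i\setminus T_i^q\subset w\cup(D_i\cap\cl{V_q})\qquad(i<2).\]
The right-hand side is a compact subset of $X$. If $x$ is a $P_\kappa$-point, this is because $x\notin\cl{V_q}$. If not, it follows from Lemma \ref{lem:ideal}(a), since $D_i\in\A$. So $(T_0^q,T_1^q)$ captures $d(\T)$, a contradiction.
\end{proof}

Our first application identifies all clopen subsets of $\Omega=X^*\setminus\{\star\}$.

\begin{mylem}\label{lem:trivial}
In $M[G]$, suppose that $x$ is not a $P_\kappa$-point. Every clopen subset of $\Omega$ has the form $E^\sharp$ for some $V\in\V$ and $E\in\CO(O_V)$. The set $V$ can be replaced by any larger member of $\V$.
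\end{mylem}

\begin{proof}
Let $\Omega_0$ be clopen in $\Omega$, put $\Omega_1=\Omega\setminus\Omega_0$, and take $\T$ from Lemma \ref{lem:capture}. We claim that a single pair in $\T$ captures all test pairs. If not, choose for each member of $\T$ a test pair that it fails to capture. By Lemma \ref{lem:ideal}(b), one set $D\in\A$ is a $\subset^*$-upper bound for all the chosen sets. A test pair with union $D$ is then captured by no member of $\T$, which is impossible.

Let $(T_0,T_1)$ be such a pair. The set $X\setminus(T_0\cup T_1)$ has compact intersection with every member of $\A$. By Lemma \ref{lem:ideal}(c), it is contained in $\cl V$ for some $V\in\V$. So $E=T_0\cap O_V$ is clopen in $O_V$, with complement $T_1\cap O_V$. If $D\in\A_V$ is the union of the test pair $(D_0,D_1)$, then $D_0\subset^*E$ and $D_1\subset^*O_V\setminus E$. Hence
\[E^\sharp\cap D^*=(D\cap E)^*=D_0^*=\Omega_0\cap D^*.\]
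It follows that $E^\sharp=\Omega_0$. The last assertion follows from Lemma \ref{lem:sharp}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cohen}]
(a) Let $x$ be a $P_\kappa$-point. Suppose that the partition $\Omega_0,\Omega_1$ shows $z$ to be a strong butterfly point of $X^*$, and take $\T$ from Lemma \ref{lem:capture}.

\begin{myclm}
For each $(T_0,T_1)\in\T$ there is a closed non-compact subset $K$ of $X$ such that $(D_0\cup D_1)\cap K$ is compact for every test pair $(D_0,D_1)$ captured by $(T_0,T_1)$.
\end{myclm}

If $X\setminus(T_0\cup T_1)$ is non-compact, take this set as $K$. Otherwise it lies in a compact open $k\subset X$. The sets $T_i\setminus k$ are then clopen in $X$, and their remainders partition $X^*$. By symmetry, assume $z\in(T_0\setminus k)^*$. As $z$ is in the closure of $\Omega_1$, there is a non-compact $K\in\CO(X)$ with $K\subset T_0$ and $K^*\subset\Omega_1$. For a captured test pair, $D_0\cap K$ is compact because $D_0^*\subset\Omega_0$, and $D_1\cap K$ is compact because $D_1\subset^*T_1$. This proves the claim.

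Since $x$ is a $P_\kappa$-point, the sets negligible in $X$ are just the relatively compact ones. So all the sets $K$ from the claim are large. The Splitting Lemma gives two disjoint clopen subsets of $X$, each having non-compact intersection with every such $K$. One of them, say $D$, satisfies $z\notin D^*$. A test pair with union $D$ is captured by no member of $\T$, a contradiction.

(b) By Theorem \ref{thm:star}, $\star$ is a strong butterfly point. Any other strong butterfly point would be a strong butterfly point of a clopen neighbourhood $D^*$ with $D\in\A$. This is excluded by Lemma \ref{lem:ideal}(d), together with (a).

(c) We treat the two classes separately.

\begin{myclm}
If $x$ is of class $1$, then $\Omega$ has the $\kappa$-separation property.
\end{myclm}

Take $V$ and $H_\alpha$ from Lemma \ref{lem:chain}. For every $V'\in\V$, some $H_\alpha$ is contained in $O_{V'}$, and $X\setminus H_\alpha$ is negligible. So by Lemmas \ref{lem:trivial} and \ref{lem:sharp}(a), every clopen subset of $\Omega$ has the form $E^\sharp$ with $E\in\CO(O_V)$, for this fixed $V$.

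Let $A_\alpha,B_\alpha\in\CO(O_V)$ satisfy $A_\alpha^\sharp\cap B_\beta^\sharp=\emptyset$ for all $\alpha,\beta<\kappa$. Each $A_\alpha\cap B_\beta$ is negligible. So we can choose $\gamma(\alpha)\geq\alpha$ such that $H_{\gamma(\alpha)}$ misses $A_\alpha\cap B_\beta$ and $A_\beta\cap B_\alpha$ for all $\beta\leq\alpha$. The sets
\[\bigcup_{\alpha<\kappa}(A_\alpha\cap H_{\gamma(\alpha)})\quad\text{and}\quad\bigcup_{\alpha<\kappa}(B_\alpha\cap H_{\gamma(\alpha)})\]
are disjoint. They are locally small in $O_V$, because every compact subset of $O_V$ misses some $H_\alpha$. The Separation Lemma gives $E\in\CO(O_V)$ containing the first set and missing the second. Then $E^\sharp$ contains every $A_\alpha^\sharp$ and misses every $B_\alpha^\sharp$.

\begin{myclm}
If $x$ is of class $2$, then $\Omega$ does not have the $\kappa$-separation property.
\end{myclm}

Fix $V\in\V$, and list the members of $\V$ containing $V$ as $V_\alpha$, $\alpha<\kappa$. Since $x$ is not a $P_\kappa$-point of $S_\kappa\setminus V_\alpha$, there is $V'_\alpha\in\V$ with $V'_\alpha\supset V_\alpha$ and $x\in\cl{V'_\alpha\setminus V_\alpha}$. Put
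\[L_\alpha=\cl{V'_\alpha}\setminus\cl{V_\alpha}\subset O_V.\]

We first show that $L_\alpha\setminus W$ is large in $O_V$ for every small $W\subset X$. Any compact subset of $O_V$ can be absorbed into $W$. So by Lemma \ref{lem:bd}(a) it suffices to show that $L_\alpha\setminus W\neq\emptyset$. Write $W$ as the union of a family of fewer than $\kappa$ clopen sets that contains $\emptyset$ and is closed under finite unions. For each $w$ in this family we have $x\notin w$, so $V'_\alpha\setminus(V_\alpha\cup w)$ is non-empty. By (2) it contains a non-empty clopen set $c_w$. The small set $P=\bigcup_wc_w$ misses $V_\alpha$, so $\cl P\subset L_\alpha$ by (1). No $w$ covers $\cl P$, and hence, by compactness, neither does $W$.

The Splitting Lemma now gives pairwise disjoint sets $C_\alpha\in\CO(O_V)$ such that $C_\alpha$ meets $L_\alpha\setminus W$ for every small $W\subset X$. Let $E_{\alpha,0},E_{\alpha,1}$ be the partition of $O_{V'_\alpha}$ from Lemma \ref{lem:bd}(c), and define
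\[a_\alpha=(C_\alpha\cap E_{\alpha,0})^\sharp\quad\text{and}\quad b_\alpha=(C_\alpha\cap E_{\alpha,1})^\sharp.\]
By Lemma \ref{lem:sharp}, the sets $a_\alpha$ and $b_\alpha$ form a clopen partition of $C_\alpha^\sharp$, and the sets $C_\alpha^\sharp$ are pairwise disjoint.

Suppose that a clopen subset of $\Omega$ contains every $a_\alpha$ and misses every $b_\alpha$. By Lemma \ref{lem:trivial}, it equals $E^\sharp$ for some $\alpha<\kappa$ and $E\in\CO(O_{V_\alpha})$. For this $\alpha$ we have $E^\sharp\cap C_\alpha^\sharp=a_\alpha$. So by Lemma \ref{lem:sharp}, there is a small $W$ with $V'_\alpha\subset W\subset X$ such that $E$ and $E_{\alpha,0}$ have the same trace on $C_\alpha\setminus\cl W$.

Pick $y\in(C_\alpha\cap L_\alpha)\setminus W$. As $y\in O_{V_\alpha}$, there is a compact open neighbourhood $N\subset C_\alpha\cap O_{V_\alpha}$ of $y$ that is either contained in $E$ or disjoint from $E$. Hence $N\setminus\cl W$ misses one of the sets $E_{\alpha,0}$ and $E_{\alpha,1}$. But $y$ witnesses that $N\cap\cl{V'_\alpha}\not\subset W$, so by Lemma \ref{lem:bd}(c) the set $N\setminus\cl W$ meets both of them. This contradiction proves the claim and the theorem.
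\end{proof}

\section{\bf Open Questions}

Classes $0$ and $1$ each contribute at most one homeomorphism type, so any further types must come from class $2$.

\begin{myquest}
Is it consistent with CH that two points of class $2$ give non-homeomorphic remainders? Can there be $2^\cont$ different remainders of spaces $\w^*\setminus\{x\}$?
\end{myquest}

Theorem \ref{thm:B} shows that the conclusion of Pitz and Suabedissen can fail whenever their cardinal arithmetic does. It does not show that it must fail.

\begin{myquest}
Assume $\kappa=\kappa^{<\kappa}$. If all spaces $(S_\kappa\setminus\{x\})^*$ are homeomorphic, does it follow that $2^\kappa=\kappa^+$?
\end{myquest}

\end{document}
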